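\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rb}{\overline R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An almost-Schur lemma for nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Lellis and Topping bounded the oscillation of the scalar curvature by the
traceless Ricci tensor, in $L^2$, on closed manifolds of nonnegative Ricci
curvature. We prove that in every dimension $n\geq3$ nonnegative \emph{scalar}
curvature suffices for the same estimate in $L^p$, for all finite $p\geq2$ with
$p>n/2$, and that it does not suffice for $p<n/2$. We obtain the optimal
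constant for all large $p$, and for all $p\geq2$ if $n\leq4$ or if the Ricci
curvature is nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq3$,
with scalar curvature $R$ and traceless Ricci tensor
$$E:=\Ric-\frac Rn\,g .$$
By Schur's lemma, $R$ equals its average $\Rb$ whenever $E$ vanishes.
De Lellis and Topping \cite{DT} made this quantitative: if $\Ric\geq0$, then
\begin{equation}\label{e:DT}
\|R-\Rb\|_{L^2}\leq c_n\|E\|_{L^2},\qquad c_n:=\frac{2\sqrt{n(n-1)}}{n-2}.
\end{equation}
They also observed that for $n\geq5$ no estimate of this form survives if one
assumes only $R\geq0$. We show that it can be recovered by raising the exponent.

\begin{theorem}\label{t:sharp}
For each $n\geq3$ there is a number $p_0(n)\in[2,\infty)$, with
$p_0(3)=p_0(4)=2$, such that the following holds. Suppose that either
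\begin{itemize}
\item[(a)] $\Ric\geq0$ and $2\leq p<\infty$, or
\item[(b)] $R\geq0$ and $p_0(n)\leq p<\infty$.
\end{itemize}
Then
\begin{equation}\label{e:sharp}
\|R-\Rb\|_{L^p}\leq(p-1)\,c_n\,\|E\|_{L^p},
\end{equation}
with equality exactly when $g$ is Einstein.
\end{theorem}

With a larger constant, every exponent above $n/2$ is allowed.

\begin{theorem}\label{t:range}
Let $n\geq5$ and $n/2<p<\infty$. There is a constant $C$, depending only on $n$
and $p$, such that $R\geq0$ implies
\begin{equation}\label{e:range}
\|R-\Rb\|_{L^p}\leq C\,\|E\|_{L^p}.
\end{equation}
\end{theorem}

The triangle inequality in $L^{p/2}$, applied to
$|\Ric-\frac{\Rb}{n}g|^2=|E|^2+\frac1n(R-\Rb)^2$, turns \eqref{e:sharp} into an
estimate for the Ricci tensor.

\begin{corol}
In both cases of Theorem \ref{t:sharp},
\begin{equation}\label{e:corol}
\Big\|\Ric-\frac{\Rb}{n}g\Big\|_{L^p}^2\leq
\Big(1+\frac{4(n-1)(p-1)^2}{(n-2)^2}\Big)\|E\|_{L^p}^2,
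\end{equation}
and the inequality is strict unless $g$ is Einstein.
\end{corol}

Both the constants and the threshold $n/2$ are optimal.

First, for no $p\geq2$ can the constant in \eqref{e:sharp} or \eqref{e:corol}
be lowered, even among metrics close to the round sphere. The same perturbations
rule out \eqref{e:range} for $p=\infty$. This is shown in Section
\ref{s:perturb}.

Second, under the hypothesis $R\geq0$ the estimate \eqref{e:range} is false for
every $p<n/2$. One might then hope that $p_0(n)=n/2$ for all $n\geq4$, but in
high dimensions this is false as well. Both counterexamples are in Section
\ref{s:counter}. We do not determine the least possible $p_0(n)$ for $n\geq5$.
Whether $R\geq0$ implies \eqref{e:range} with some constant is left undecided
only for $p=n/2$ with $n\geq5$, and for $3/2\leq p<2$ with $n=3$.

Theorem \ref{t:sharp} is known when $p=2$. Case (a) is then \eqref{e:DT}, found
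independently by Andrews \cite[Corollary B.20]{CLN}, and case (b) for $n=3,4$ is
due to Ge and Wang \cite{GW4,GW3}. Cheng \cite{Cheng} allowed a negative lower
Ricci bound in \eqref{e:DT}, with a constant involving the first eigenvalue.
K\"onig and Peteranderl \cite{KP} obtained a remainder term in the conformal
class of the round $S^3$. It is remarked in \cite{DT} that an $L^p$ estimate
follows from a Calder\'on--Zygmund inequality on $M$; see also
\cite[Lemma 6.1]{RS}. The resulting constant depends on the one in that
inequality.

Our proof localises \eqref{e:DT} to the non-contact sets of obstacle problems
and then integrates over a level parameter. Several ingredients come from
elsewhere. Obstacle problems were used in place of the Calder\'on--Zygmund
decomposition by Ouyang, Spector and Stockdale \cite{OSS}; see \cite{BHV} for
related sharp weak-type bounds. The pointwise inequality behind the factor $p-1$
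is Burkholder's \cite{Bu}, and the representation of his function as an integral
of piecewise quadratic ones is in \cite{BM}. The same factor occurs in the
recent sharp bounds for the Beurling transform \cite{Gu,Ag}. To pass from Ricci
to scalar curvature we use a square identity of Wang and Wei
\cite[Section 3]{WW}, who proved integral pinching theorems in dimensions three
and four with it. For $n\geq5$ this identity has terms of the wrong sign. We
control them by a version of the integral Bernstein method (compare \cite{CG})
in which the Bianchi identity leaves only $E$ on the right-hand side.

\section{Proof of Theorems \ref{t:sharp} and \ref{t:range}}

Throughout we write
$$y:=R-\Rb,\qquad x:=c_n|E|,\qquad Z:=|y|+x .$$
Integrals are over $M$ unless indicated, $|A|$ is the volume of a set $A$, and
$S^\circ$ is the traceless part of a tensor $S$. The contracted Bianchi identity
and the Bochner formula give
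\begin{align}
\int R\dv X&=\frac{2n}{n-2}\int\langle E,\nabla X\rangle,\label{e:bianchi}\\
\int\Delta w\dv X&=\int\big(\langle\Hess w,\nabla X\rangle
+\Ric(\nabla w,X)\big).\label{e:bochner}
\end{align}
By density these hold for all vector fields $X\in W^{1,2}$ and functions
$w\in W^{2,2}$.

Let $\mathcal W:=\bigcap_{r<\infty}W^{2,r}(M)\subset C^1(M)$. If
$w\in\mathcal W$, then $\nabla w=0$ a.e.\ on $\{w=0\}$ and $\Hess w=0$ a.e.\ on
$\{\nabla w=0\}$. Suppose that a bounded function $t$ equals a constant $t_+$ on
$\{w<0\}$ and a constant $t_-\leq t_+$ on $\{w>0\}$. Then
\begin{equation}\label{e:flux}
\int t\dv X\geq0\qquad\text{for }X=F(|\nabla w|^2)\nabla w,
\end{equation}
whenever $F\geq0$ is locally Lipschitz and piecewise $C^1$. Indeed, $\dv X$ has
integral zero and vanishes a.e.\ on $\{w=0\}$, so the left-hand side is
$(t_+-t_-)\int_{\{w<0\}}\dv X$. The last integral is the limit of
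$$\int\chi_k(w)\dv X=-\int\chi_k'(w)\langle\nabla w,X\rangle\geq0,$$
where the $\chi_k$ are smooth nonincreasing approximations of the indicator
function of $(-\infty,0)$.

\subsection{Reduction to quadratic inequalities}
For $\tau>0$ put
$$h_\tau:=(Z-\tau)_+\,(Z-\tau-2x).$$
This equals $(|y|-\tau)^2-x^2$ where $Z\geq\tau$, and that expression is
nonnegative where $Z<\tau$. Hence
\begin{equation}\label{e:h}
h_\tau\leq(|y|-\tau)^2-x^2\ \text{ on }M,\qquad
h_\tau\leq0\ \text{ on }\{|y|-x\leq\tau\}.
\end{equation}
For $p>2$ let $d\mu:=\frac12p(p-1)(p-2)\tau^{p-3}d\tau$ on $(0,\infty)$. Then
\begin{equation}\label{e:mellin}
\int_0^\infty(Z-\tau)_+^2\,d\mu=Z^p,\qquad
\int_0^\infty h_\tau\,d\mu=Z^{p-1}(Z-px).
\end{equation}
Set $\alpha_p:=p(1-1/p)^{p-1}$, so that $\max\{1,p/e\}<\alpha_p<p$. Burkholder's
inequality reads
\begin{equation}\label{e:burk}
D:=\alpha_pZ^{p-1}(Z-px)-|y|^p+(p-1)^px^p\geq0,
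\end{equation}
with equality only where $|y|=(p-1)x$. To check it, normalise $Z=1$ and regard
$D$ as a function of $x\in[0,1]$. We have $D(0)>0$ and $D(1/p)=D'(1/p)=0$, while
$D''$ is strictly increasing and changes sign in $(0,1/p)$. Thus $D$ is positive
on its interval of convexity except at $1/p$, and it is positive at both ends of
its interval of concavity.

Consequently \eqref{e:sharp} holds for all $p\geq2$ as soon as
\begin{equation}\label{e:master}
\int h_\tau\leq0\qquad\text{for every }\tau>0 .
\end{equation}
For $p>2$ use \eqref{e:mellin} and \eqref{e:burk}, and for $p=2$ let $\tau\to0$.

\subsection{Proof of \eqref{e:sharp} in case (a)}
Fix $\tau>0$. Since $\int y=0$, the convex functional
$\int(\frac12|\nabla w|^2+yw+\tau|w|)$ is coercive on $W^{1,2}$. A minimiser $w$
satisfies
$$\Big|\int\big(\langle\nabla w,\nabla\psi\rangle+y\psi\big)\Big|
\leq\tau\int|\psi|$$
for all smooth $\psi$. Hence $\Delta w=R-t$ for a function $t$ with
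$|t-\Rb|\leq\tau$, and $w\in\mathcal W$. On the open sets $\{w<0\}$ and
$\{w>0\}$ the Euler--Lagrange equation gives $t=\Rb+\tau$ and $t=\Rb-\tau$
respectively. Outside $\Omega:=\{w\neq0\}$ we have $R=t$ a.e., and so
$|y|\leq\tau$. By \eqref{e:h},
\begin{equation}\label{e:I}
\int h_\tau\leq I,\qquad\text{where}\quad
I:=\int_\Omega\big((R-t)^2-x^2\big).
\end{equation}
As $\Ric\geq0$, \eqref{e:bochner} gives
$\int|(\Hess w)^\circ|^2\leq\frac{n-1}{n}\int(\Delta w)^2$. Using
\eqref{e:flux} and \eqref{e:bianchi}, we find
\begin{align*}
\int(\Delta w)^2=\int(R-t)\Delta w
&\leq\frac{2n}{n-2}\int_\Omega\langle E,(\Hess w)^\circ\rangle\\
&\leq\|x\|_{L^2(\Omega)}\|\Delta w\|_{L^2}.
\end{align*}
Therefore $I\leq0$, and \eqref{e:master} holds.

\subsection{A nonlinear obstacle problem}
From now on we assume only $R\geq0$. Put $a:=2(n-1)$, let $\lambda$ be the first
eigenvalue of $-a\Delta+R$, and set $\beta:=\Rb-\lambda$. Both $\lambda$ and
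$\beta$ are nonnegative.

\begin{lemma}\label{l:obstacle}
Let $t_-<\lambda$ and $t_+>\Rb$. There are $w\in\mathcal W$ and a measurable
function $t:M\to[t_-,t_+]$, equal to $t_+$ on $\{w<0\}$ and to $t_-$ on
$\{w>0\}$, such that
\begin{equation}\label{e:riccati}
a\big(\Delta w+|\nabla w|^2\big)=R-t\qquad\text{a.e.}
\end{equation}
If $t_-<0$, then $w\leq0$.
\end{lemma}

\begin{proof}
Write $t_\pm=t_0\pm\omega$ and consider
$$J(\varphi):=\int\big(a|\nabla\varphi|^2+(R-t_0)\varphi^2
+\omega|\varphi^2-1|\big).$$
This functional is weakly lower semicontinuous on $W^{1,2}$. It is coercive
because $|\varphi^2-1|\geq\varphi^2-1$ and $t_-<\lambda$. So it has a minimiser
$\varphi\geq0$, which is not zero because $t_+>\Rb$ gives $J(1)<J(0)$. By
minimality,
$$\Big|\int\big(a\langle\nabla\varphi,\nabla\psi\rangle
+(R-t_0)\varphi\psi\big)\Big|\leq\omega\int\varphi|\psi|$$
for all smooth $\psi$. Thus $a\Delta\varphi=(R-t)\varphi$ with
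$|t-t_0|\leq\omega$. Elliptic regularity and Harnack's inequality show that
$\varphi\in\mathcal W$ and $\varphi>0$. The Euler--Lagrange equation gives
$t=t_+$ on $\{\varphi<1\}$ and $t=t_-$ on $\{\varphi>1\}$, and we take
$w=\log\varphi$. If $t_-<0$, then $\Delta\varphi>0$ on $\{\varphi>1\}$, so this
set is empty by the maximum principle.
\end{proof}

We call $(w,t,\Omega)$ \emph{admissible} in two situations. In the first, $w$
and $t$ come from Lemma \ref{l:obstacle} and $\Omega=\{w\neq0\}$. In the second,
which we call the \emph{ground state}, $e^w$ is a first eigenfunction of
$-a\Delta+R$, $t\equiv\lambda$ and $\Omega=M$. In both, \eqref{e:flux} and
\eqref{e:riccati} hold, $t\geq0$ on $\Omega$, and $\nabla w$, $\Hess w$ and
$R-t$ vanish a.e.\ outside $\Omega$. We define $I$ as in \eqref{e:I} and
abbreviate
$$H:=\Hess w,\qquad s:=|\nabla w|^2,\qquad V:=\Delta w+s=\frac{R-t}{a}.$$

If $\tau>\beta$, we may take $t_\pm=\Rb\pm\tau$, and then $\int h_\tau\leq I$
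exactly as in \eqref{e:I}. For the ground state,
$I=\int(y^2-x^2)+\beta^2|M|$, so \eqref{e:h} gives
\begin{equation}\label{e:ground}
\int h_\tau\leq I-(\beta^2-\tau^2)|M| .
\end{equation}

The next lemma localises the identity of Wang and Wei \cite{WW}.

\begin{lemma}\label{l:square}
Every admissible triple satisfies
$$I\leq\int_\Omega\big(-2at+n(n-4)(R-t)+n(n-1)(n-3)(n-4)s\big)\,s .$$
\end{lemma}

\begin{proof}
Let $S:=(H-\frac{n-2}{2}dw\otimes dw)^\circ$. By \eqref{e:bianchi},
$$\frac2{n-2}\int\langle E,S\rangle
=\int\Big(\frac Rn\Delta w-E(\nabla w,\nabla w)\Big).$$
By \eqref{e:bochner} and $\int H(\nabla w,\nabla w)=-\frac12\int s\Delta w$,
\begin{align*}
\int|S|^2=\int\Big(&\frac{n-1}n(\Delta w)^2-E(\nabla w,\nabla w)-\frac Rns\\
&+\frac{n^2-4}{2n}s\Delta w+\frac{(n-1)(n-2)^2}{4n}s^2\Big).
\end{align*}
The inequality $|E-(n-2)S|^2\geq0$ can be written as
$x^2\geq2an\big(\frac2{n-2}\langle E,S\rangle-|S|^2\big)$. Integrate it over
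$\Omega$, outside which $S=0$ a.e. The terms $E(\nabla w,\nabla w)$ cancel, and
substituting $\Delta w=V-s$ leaves
\begin{align*}
\int_\Omega x^2\geq\int\big(&2aRV-a^2V^2-an(n-4)Vs\\
&-n(n-1)(n-3)(n-4)s^2\big).
\end{align*}
Finally, $2aRV-a^2V^2=(R-t)^2+2atV$, and $\int tV\geq\int ts$ by \eqref{e:flux}.
\end{proof}

\subsection{Proof of \eqref{e:sharp} in dimensions three and four}
The bracket in Lemma \ref{l:square} equals $-5t-3R$ if $n=3$ and $-12t$ if
$n=4$. Hence $I\leq0$ for every admissible triple. This gives \eqref{e:master},
by \eqref{e:I} when $\tau>\beta$ and by \eqref{e:ground} when $\tau\leq\beta$.

\subsection{The error in higher dimensions}
For $n\geq5$ we bound $I$ by an integral over the set where $|E|$ is large.

\begin{lemma}\label{l:error}
Let $n\geq5$ and $q>n/2$. There is $K=K(n,q)\geq1$ such that, for every
admissible triple and every $\sigma>0$,
$$I\leq K\int_\Omega\sigma(\sigma-t)_+
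+K\sigma^{2-q}\int_{\Omega\cap\{\sigma+|R-t|<Kx\}}x^q .$$
\end{lemma}

\begin{proof}
The constants $C,C_1,C_2\geq1$ below depend only on $n$ and $q$. For $\delta>0$,
to be chosen later, let
$$F=F(s):=(s/\delta)^\kappa,\qquad
\kappa:=\begin{cases}1&\text{if }s<\delta,\\ q-2&\text{if }s\geq\delta,
\end{cases}$$
and put $X:=F\nabla w$. We may work on $\{s>0\}$, where we set
$\nu:=\nabla w/|\nabla w|$, $b:=H(\nu,\nu)$ and $T:=\Delta w-b$. Then
$\nabla X=F(H+2\kappa\,H\nu\otimes\nu)$ a.e., and $\int s\dv X=-2\int Fsb$. So
\eqref{e:bochner} gives
\begin{equation}\label{e:VX}
\int V\dv X=\int F\Big(|H|^2+2\kappa|H\nu|^2-2sb+\frac Rns+sE(\nu,\nu)\Big).
\end{equation}
By \eqref{e:flux} and \eqref{e:bianchi}, the left-hand side is at most
$\frac1a\int R\dv X\leq C\int Fx|H|$. On $\Omega$ we have $R\geq0$ and $t\geq0$,
whence
$$\frac Rn\geq\frac{R-t}{(n-1)(n-2)}=\frac{2V}{n-2}.$$
Thus \eqref{e:VX} implies $\int FQ\leq C\int Fx(|H|+s)$, where
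$$Q:=|H|^2+2\kappa b^2-2sb+\frac2{n-2}\,s\,(b+T+s).$$
Write $|H|^2=b^2+\frac{T^2}{n-1}+|H'|^2$, with $H'$ the component of $H$
orthogonal to $g$ and $\nu\otimes\nu$. Where $s\geq\delta$,
\begin{align*}
Q={}&|H'|^2+(2q-3)\Big(b-\frac{(n-3)s}{(n-2)(2q-3)}\Big)^2\\
&+\frac1{n-1}\Big(T+\frac{n-1}{n-2}s\Big)^2
+\frac{(n-3)(2q-n)}{(n-2)^2(2q-3)}\,s^2 .
\end{align*}
Since $q>n/2$, this is a positive definite quadratic form in $(H,s)$. Where
$s<\delta$ we have $Q\geq\frac12|H|^2-Cs^2$ and $Fs^2\leq\delta s$. Hence
$$\int F(|H|^2+s^2)\leq C\int Fx(|H|+s)+C\int\delta s .$$
By Young's inequality and $|V|\leq\sqrt n\,|H|+s$,
\begin{equation}\label{e:bernstein}
\int F(V^2+s^2)\leq C_1\int(Fx^2+\delta s).
\end{equation}

Considering $s<\delta$ and $s\geq\delta$ separately, we see that
$|V|s+s^2\leq2\delta s+2F(V^2+s^2)$. Lemma \ref{l:square} therefore yields
$$I\leq\int_\Omega\big(-ts+C_2\delta s+C_2F(V^2+s^2)\big).$$
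Add $2C_2$ times \eqref{e:bernstein}, and choose $\delta$ so that
$\sigma=2C_2(1+C_1)\delta$. The result is
$$I\leq\int_\Omega\big((\sigma-t)s-C_2\delta s+C_2F(2C_1x^2-V^2-s^2)\big).$$
On $\Omega$ we have $(\sigma-t)s\leq2\sigma(\sigma-t)_++\frac12Fs^2$, because
$F\geq1$ where $s\geq2\sigma$. Also
$\delta s+\frac12Fs^2\geq\frac12F\max\{s,\delta\}^2$. Hence
$$I\leq2\int_\Omega\sigma(\sigma-t)_+
+C_2\int_\Omega F\Big(2C_1x^2-V^2-\frac12\max\{s,\delta\}^2\Big).$$
The last integrand can be positive only where $|V|$, $s$ and $\delta$ are all
less than $2\sqrt{C_1}\,x$. At such points $\sigma+|R-t|<Cx$, and
$Fx^2\leq(\max\{s,\delta\}/\delta)^{q-2}x^2\leq C\sigma^{2-q}x^q$.
\end{proof}

\subsection{Proof of \eqref{e:sharp} and \eqref{e:range} for $n\geq5$}
Fix $n/2<q<p$, let $K$ be as in Lemma \ref{l:error}, and let $0<\eps\leq1/K$.
The lemma loses strength as the lower level $t_-=\Rb-\tau$ approaches zero. We
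therefore discard that level once $\tau$ exceeds
$$\tau_0:=\frac{\Rb}{1+\eps},$$
which the bound $y\geq-\Rb$ will allow us to do. Set
$$A:=\{y+x<-\tau_0\},\qquad B:=\{|y|\leq2Kx/\eps\}.$$
Let $\tilde h_\tau$ equal $h_\tau$ outside $A$ and $(\tau_0-\tau)_+^2$ on $A$.
Since $|y|-x>\tau_0$ on $A$, we have $\tilde h_\tau\leq h_\tau$ when
$\tau\leq\tau_0$. We claim that for every $\tau>0$,
\begin{equation}\label{e:claim}
\int\tilde h_\tau\leq K(\eps\tau)^{2-q}\int_{B\cap\{\eps\tau<Kx\}}x^q .
\end{equation}

\emph{Case 1: $\beta<\tau\leq\tau_0$.} Take $t_\pm=\Rb\pm\tau$, so that
$\int\tilde h_\tau\leq I$, and apply Lemma \ref{l:error} with $\sigma=\eps\tau$.
Its first term vanishes, because $t\geq\Rb-\tau\geq\sigma$. Where
$\sigma+|R-t|<Kx$ we have $|y|\leq\tau+|R-t|\leq Kx/\eps$. This proves
\eqref{e:claim}.

\emph{Case 2: $\tau>\tau_0$.} Take $t_+=\Rb+\tau$ and $t_-=-1$. Then
$t=\Rb+\tau$ on $\Omega$, and $y\leq\tau$ a.e.\ outside $\Omega$. Now
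$\tilde h_\tau\leq0$ wherever $y\leq\tau$: it vanishes on $A$, and outside $A$
such points satisfy $|y|-x\leq\tau$. Moreover $\tilde h_\tau\leq(y-\tau)^2-x^2$
everywhere, by \eqref{e:h} and because $|y-\tau|>x$ on $A$. So again
$\int\tilde h_\tau\leq I$, and we conclude as in Case 1 with $\sigma=\eps\tau$.

\emph{Case 3: $\tau\leq\beta':=\min\{\beta,\tau_0\}$.} Use the ground state, with
$\sigma=\eps\beta'\geq\eps\tau$. From $(1+\eps)\beta'\leq\Rb$ we get
$\sigma-\lambda\leq\beta-\beta'$, and hence
$$K\sigma(\sigma-\lambda)_+\leq\beta'(\beta-\beta')\leq\beta^2-\tau^2 .$$
So the first term in Lemma \ref{l:error} is absorbed by the last term in
\eqref{e:ground}. Also $\beta\leq2\beta'$, as $\beta\leq\Rb\leq2\tau_0$. Where
$\sigma+|R-\lambda|<Kx$ we therefore have
$|y|\leq2\beta'+|R-\lambda|\leq2Kx/\eps$. This completes the proof of
\eqref{e:claim}.

\smallskip
Integrating \eqref{e:claim} against $d\mu$ and using \eqref{e:mellin}, we obtain
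$$\int_{M\setminus A}Z^{p-1}(Z-px)+\tau_0^p|A|
\leq\frac{p^3}{p-q}\Big(\frac K\eps\Big)^p\int_Bx^p .$$
Let $\tilde D$ equal $D$ outside $A$ and $\alpha_p\tau_0^p-|y|^p+(p-1)^px^p$ on
$A$. Multiplying by $\alpha_p<p$ gives
\begin{equation}\label{e:final}
\int\big(|y|^p+\tilde D\big)\leq(p-1)^p\int x^p
+\frac{p^4}{p-q}\Big(\frac K\eps\Big)^p\int_Bx^p .
\end{equation}
On $A$ we have $|y|\leq\Rb\leq2\tau_0$, and outside $A$ we have $\tilde D\geq0$.
So the integrand on the left is everywhere at least $2^{-p}|y|^p$. Taking
$q=\frac12(p+\frac n2)$ and $\eps=1/K$ proves Theorem \ref{t:range}.

For Theorem \ref{t:sharp}, take instead $q=n$ and $\eps=8K/(p-1)$. Each of the
following assertions holds once $p$ is large in terms of $n$, and this defines
$p_0(n)$. We have $\eps\leq1/K$ and $(1+\eps)^p\leq e^{16K}<p/e<\alpha_p$. Thus
$\alpha_p\tau_0^p>|y|^p$ on $A$, that is,
\begin{equation}\label{e:onA}
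\tilde D>(p-1)^px^p\qquad\text{on }A .
\end{equation}
On $B=\{|y|\leq\frac14(p-1)x\}$ we have $Z\leq\frac12(p-1)x$, and so
$$D\geq(p-1)^px^p-|y|^p-p^2xZ^{p-1}\geq\tfrac12(p-1)^px^p .$$
The last term of \eqref{e:final} is at most $p^48^{-p}(p-1)^p\int_Bx^p$, and
hence at most $\frac12\int\tilde D$. We arrive at
\begin{equation}\label{e:remainder}
\int|y|^p+\frac12\int\tilde D\leq(p-1)^p\int x^p ,
\end{equation}
which implies \eqref{e:sharp} because $\tilde D\geq0$.

\subsection{Equality}
For an Einstein metric, $x=y=0$. Conversely, suppose that equality holds in
\eqref{e:sharp}.

Let $p>2$. In the cases where we proved \eqref{e:master}, equality forces $D=0$,
so $|y|=(p-1)x$. In the remaining case, \eqref{e:remainder} and \eqref{e:onA}
show that the open set $A$ is empty and that again $D=0$. Then $x=0$ on $B$, so
\eqref{e:claim} reduces to \eqref{e:master}. In all cases, letting $\tau\to0$ in
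\eqref{e:master} gives $((p-1)^2-1)\int x^2\leq0$. Hence $E=0$.

Let $p=2$. Case (a) is part of \cite[Theorem 1.1]{DT}. In case (b) we have
$n\leq4$, and the inequality $I\leq0$ for the ground state gives $\beta=0$. The
constants are then first eigenfunctions of $-a\Delta+R$. So $R$ is constant, and
equality in \eqref{e:sharp} gives $E=0$. \qed

\section{Perturbation arguments}\label{s:perturb}

We now show that the constants are approached by small conformal perturbations of
the round sphere, concentrated near one point.

\begin{proof}[Optimality of \eqref{e:sharp} and \eqref{e:corol}]
For both inequalities it suffices to find non-Einstein metrics with $\Ric>0$ for
which
\begin{equation}\label{e:ratio}
\big\||y|-(p-1)x\big\|_{L^p}\big/\|x\|_{L^p}
\end{equation}
is arbitrarily small. Let $g_0$ be the unit round metric and $g=e^{2\eps f}g_0$.
As $\eps\to0$,
\begin{align*}
y&=-2\eps(n-1)\big(\Delta f+n(f-\overline f)\big)+O(\eps^2),\\
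E&=-\eps(n-2)(\Hess f)^\circ+O(\eps^2).
\end{align*}
In normal coordinates take $f=\delta^2u(\cdot/\delta)$, with
$u\in C_c^\infty(\mathbb R^n)$, and let first $\eps$ and then $\delta$ tend to
zero. In the limit we may compute \eqref{e:ratio} on $\mathbb R^n$, with $|y|$
replaced by $2(n-1)|\Delta u|$ and $x$ by $(n-2)c_n|(\Hess u)^\circ|$.

Let $u$ be radial, with $u'(r)=r\psi(r)$ and $\psi\in C_c^\infty(0,\infty)$.
After division by $2(n-1)$, these two functions are $|n\psi+r\psi'|$ and
$|r\psi'|$. Choose $\psi=r^{-n/p}\chi(L^{-1}\log r)$, for a fixed nonzero
$\chi\in C_c^\infty(\mathbb R)$. Then
$$n\psi+r\psi'=r^{-n/p}\Big(\frac{n(p-1)}p\chi+\frac{\chi'}L\Big),\qquad
r\psi'=r^{-n/p}\Big(-\frac np\chi+\frac{\chi'}L\Big).$$
The limiting value of \eqref{e:ratio} is therefore $O(1/L)$ as $L\to\infty$.
\end{proof}

With $\psi=\chi(L^{-1}\log r)$, the same construction makes
$\|x\|_{L^\infty}/\|y\|_{L^\infty}$ of order $1/L$. Hence \eqref{e:range} fails
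for $p=\infty$.

\section{Counterexamples for small exponents}\label{s:counter}

The first example is an explicit form, with positive scalar curvature, of the
pair of spheres joined by a neck in \cite[Section 4]{DT}.

\begin{propos}\label{p:neck}
Let $n\geq3$, $1\leq p<n/2$ and $C<\infty$. Then \eqref{e:range} fails for some
metric on $S^n$ with $R>0$.
\end{propos}

The second shows that Theorem \ref{t:range} does not always hold with the
constant of Theorem \ref{t:sharp}.

\begin{propos}\label{p:high}
For all sufficiently large $n$ there is a metric with $R>0$ on
$S^1\times\mathbb{CP}^3\times S^{n-7}$ which violates \eqref{e:sharp} for
$p=n/2$, and hence for all $p$ close to $n/2$.
\end{propos}

\begin{proof}[Proof of Proposition \ref{p:neck}]
On the unit cylinder $(\mathbb R\times S^{n-1},g_c)$, with axial coordinate $r$,
let
$$u_1:=\cosh(r+L)^{\frac{2-n}2},\qquad u_2:=2\cosh(r-L)^{\frac{2-n}2},\qquad
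u:=u_1+u_2 .$$
The metrics $u_i^{4/(n-2)}g_c$ are round, with different radii. The metric
$g:=u^{4/(n-2)}g_c$ extends smoothly to $S^n$, since $u_2/u_1$ does, and it has
$R>0$ by linearity of the conformal Laplacian. As $L\to\infty$, the regions
$|r\pm L|\leq1$ converge smoothly to pieces of the two round spheres. So
$\|R-\Rb\|_{L^p}$ stays bounded away from zero.

On the other hand,
$$E=E(g_c)-2\Big(\frac{\Hess u}u-\frac n{n-2}\frac{du\otimes du}{u^2}\Big)^\circ,$$
and the right-hand side vanishes if $u$ is replaced by $u_1$ or by $u_2$. It
follows that
$$E=-\frac{2n}{n-2}\,\frac{u_1u_2}{u^2}\,(\xi\otimes\xi)^\circ,\qquad
\xi:=d\log\frac{u_1}{u_2}.$$
Note that $|\xi|_{g_c}\leq n-2$ and $u\leq3$. With
$\gamma:=\frac{2n-4p}{n-2}>0$ we get
$$\int|E|^p\leq C'\int_{\mathbb R}u^\gamma\Big(\frac{u_1u_2}{u^2}\Big)^pdr
\leq C''\int_{\mathbb R}\min\{u_1,u_2\}^{\min\{\gamma,p\}}\,dr .$$
This tends to zero as $L\to\infty$, because
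$\min\{u_1,u_2\}\leq2\cosh(|r|+L)^{(2-n)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:high}]
We open a cone over one Einstein metric and close it up over another of larger
volume. In high dimensions the passage between the two costs almost nothing.

Let $k_\theta$, $\frac12\leq\theta\leq1$, be the Fubini--Study metric with the
metric on the fibres of the twistor fibration $\mathbb{CP}^3\to S^4$ multiplied
by $\theta$. Its Ricci eigenvalues are $4/\theta+4\theta$ and $12-4\theta$, with
multiplicities $2$ and $4$ (see \cite[Section 9.G]{Besse}). Their weighted mean
$m_\theta$ decreases from $m_{1/2}=10$ to $m_1=8$. Both $k_{1/2}$ and $k_1$ are
Einstein, and $|E(k_\theta)|\leq\frac2{\sqrt3}(12-8\sqrt2)<\frac45$.

Let $\gamma_\theta$ be the product of $\frac{m_\theta}{n-2}k_\theta$ with the
round $S^{n-7}$ of Ricci curvature $n-2$. It has scalar curvature
$N:=(n-1)(n-2)$, it satisfies $|E(\gamma_\theta)|\leq(n-2)/10$, and it is
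Einstein for $\theta=\frac12,1$. Its volume $v_\theta$ is proportional to
$\theta m_\theta^3$. Hence $v_{1/2}=\frac{500}{512}v_1$ and $v_\theta\leq2v_1$.

Let $p=n/2$ and $\hat x:=(p-1)x=\sqrt{n(n-1)}\,|E|$. We consider metrics
$$g=\rho(r)^2\big(dr^2+\gamma_{\theta(r)}\big),\qquad z:=\rho'/\rho,$$
and the scale-invariant quantity $\Phi:=\int(R^p-\hat x^p)$. On an interval where
$\theta\equiv\frac12$ or $\theta\equiv1$, the warped product formulae give
\begin{equation}\label{e:warped}
\rho^2R=N\Big(1-z^2-\frac{2z'}{n-2}\Big),\qquad \rho^2\hat x=N|1-z^2+z'| .
\end{equation}
Put $z_0:=\sqrt{9/10}$. For small $\eps>0$ we form a \emph{block} from three
consecutive pieces:
\begin{itemize}
\item[(i)] $\theta=\frac12$, and $z$ rises from $0$ to $z_0$ with
$z'=\eps(1-z^2)$;
\item[(ii)] $z=z_0$ and $\theta=\vartheta(r/n)$ for $0\leq r\leq n$, where
$\vartheta$ is a fixed smooth function rising from $\frac12$ to $1$ on $[0,1]$
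and constant near the ends;
\item[(iii)] $\theta=1$, and $z$ falls from $z_0$ to $0$ with $z'=-\eps(1-z^2)$.
\end{itemize}
By \eqref{e:warped}, $R>0$ on (i) and (iii). These two pieces contribute
$$N^pv_\theta\,\frac{(1\mp\frac{2\eps}{n-2})^p-(1\pm\eps)^p}{\eps}
\int_0^{z_0}(1-z^2)^{p-1}dz$$
to $\Phi$, with the upper signs for (i). As $\eps\to0$ their sum tends to
$$N^p(v_1-v_{1/2})\,\frac{np}{n-2}\int_0^{z_0}(1-z^2)^{p-1}dz
>\frac{N^pv_1}{100},$$
where we used $p\int_0^{z_0}(1-z)^{p-1}dz\geq\frac12$.

If $\theta$ were constant on (ii), the metric there would be a cone, with
$$\rho^2R=\frac N{10},\qquad
\rho^4\hat x^2=\frac{N^2}{100}+n(n-1)|E(\gamma_\theta)|^2\leq\frac{3N^2}{100}.$$
In fact the slices of $dr^2+\gamma_{\theta(r)}$ have a second fundamental form of
norm $O(1/n)$, supported on the $\mathbb{CP}^3$ factor. Its $r$-derivative is
$O(n^{-2})$ and its tangential derivative is $O(n^{-1/2})$, all with absolute
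constants. By the Gauss, Codazzi and Riccati equations and the formula for a
conformal change, these terms alter the Ricci tensor by $O(\rho^{-2})$ in norm.
So they alter $\rho^2R$ and $\rho^2\hat x$ by $O(n)=o(N)$. For large $n$ we
therefore have $R>0$ and $\rho^2\hat x\leq N/2$ on (ii), and this piece
contributes at least $-2nv_1(N/2)^p$. Fixing $n$ large and then $\eps$ small, we
obtain a block on which $\Phi$ takes a value $\Phi_0>0$.

It remains to make $\Rb$ small. Form a \emph{long block} by inserting between
(ii) and (iii) two intervals of length $\ell$, on which $\theta=1$ and
$z'=\eps(1-z^2)$, respectively $z'=-\eps(1-z^2)$. As $\ell\to\infty$ its volume
tends to infinity. The integrals of $R^p$ and $\hat x^p$ over it stay below some
constant $C_0$, because $\int_0^1(1-z^2)^{p-1}dz<\infty$.

Since $z=0$ at both ends of a block, we can double each block by reflection and
then join $k$ doubled blocks and one doubled long block in a cycle. For fixed $k$,
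H\"older's inequality shows that $\Rb\to0$ as $\ell\to\infty$. Hence
$$\liminf_{\ell\to\infty}\int\big(|R-\Rb|^p-\hat x^p\big)\geq2k\Phi_0-2C_0,$$
which is positive for large $k$. The metric is smooth except for finitely many
jumps of $z'$, near which $\theta$ is constant. By \eqref{e:warped}, mollifying
$\log\rho$ there preserves $R>0$ and changes the integrals arbitrarily little.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} A.~Agazzi, K.~Astala, R.~Ba\~nuelos et al.,
\emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the
Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{BM} A.~Baernstein II and S.~Montgomery-Smith, \emph{Some conjectures
about integral means of $\partial f$ and $\bar\partial f$}, in: Complex analysis
and differential equations (Uppsala, 1997), Uppsala University, 1999, 92--109.

\bibitem{BHV} R.~Ba\~nuelos, M.~Hormozi and A.~Volberg, \emph{On the sharp
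weak-type inequality for Riesz transforms}, arXiv:2611.11788.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Bu} D.~L.~Burkholder, \emph{Sharp inequalities for martingales and
stochastic integrals}, Ast\'erisque \textbf{157--158} (1988), 75--94.

\bibitem{Cheng} X.~Cheng, \emph{A generalization of almost-Schur lemma for closed
Riemannian manifolds}, Ann. Global Anal. Geom. \textbf{43} (2013), 153--160.

\bibitem{CLN} B.~Chow, P.~Lu and L.~Ni, \emph{Hamilton's Ricci flow}, Amer. Math.
Soc., 2006.

\bibitem{CG} M.~Cirant and A.~Goffi, \emph{On the problem of maximal
$L^q$-regularity for viscous Hamilton--Jacobi equations}, arXiv:2001.11970.

\bibitem{DT} C.~De Lellis and P.~M.~Topping, \emph{Almost-Schur lemma}, Calc.
Var. Partial Differential Equations \textbf{43} (2012), 347--354;
arXiv:1003.3527.

\bibitem{GW4} Y.~Ge and G.~Wang, \emph{An almost Schur theorem on 4-dimensional
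manifolds}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1041--1044.

\bibitem{GW3} Y.~Ge and G.~Wang, \emph{A new conformal invariant on 3-dimensional
manifolds}, Adv. Math. \textbf{249} (2013), 131--160.

\bibitem{Gu} A.~Guerra, \emph{Quasiconvexity of the Burkholder function on
symmetric matrices}, arXiv:2608.23388.

\bibitem{KP} T.~K\"onig and J.~W.~Peteranderl, \emph{An almost-almost-Schur lemma
on the 3-sphere}, arXiv:2510.25723.

\bibitem{OSS} Y.~Ouyang, D.~Spector and C.~B.~Stockdale, \emph{A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$},
arXiv:2608.18068.

\bibitem{RS} J.~Roth and J.~Scheuer, \emph{Pinching of the first eigenvalue for
second order operators on hypersurfaces of the Euclidean space},
arXiv:1510.03722.

\bibitem{WW} G.~Wang and W.~Wei, \emph{Sharp integral Ricci pinching on manifolds
with positive total scalar curvature}, arXiv:2611.29866.

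\end{thebibliography}

\end{document}
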